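# Arbitrarily many Anosov flows on hyperbolic 3-manifolds of bounded volume

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every n we construct a closed orientable hyperbolic 3-manifold of volume less than 37 that carries n non-ℝ-covered and n ℝ-covered Anosov flows, pairwise orbit inequivalent. We also show that the number of flows of each kind can be superexponential in the number of tetrahedra, and can grow exponentially in the cyclic covers of a single manifold.

## 1. Introduction

Two flows are *orbit equivalent* if a homeomorphism sends the orbits of one to the orbits of the other. We allow it to reverse time and orientation. An Anosov flow on a closed 3-manifold is *ℝ-covered* if its weak stable foliation, lifted to the universal cover, has leaf space ℝ. Let $\mathcal R(M)$ and $\mathcal N(M)$ be the numbers of orbit equivalence classes of ℝ-covered and non-ℝ-covered Anosov flows on $M$.

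### Previous results

The following is known for closed hyperbolic 3-manifolds.

- Bowden and Mann [BM] proved that $\mathcal R$ is unbounded. Their lower bound is linear in the degree of a fibrewise cover of the unit tangent bundle of a surface, and the genus must grow with this degree.
- Béguin and Yu [BY] proved that $\mathcal N$ is unbounded. They obtain $2n-1$ flows from pieces that fibre with genus $4n^2+n+1$.
- Bowden–Colin [BC] and Gabai–Li [GL] proved in 2026 that $\mathcal R(M)+\mathcal N(M)$ is always finite.

Neither construction gives a volume bound, and each produces flows of only one kind. In view of the finiteness theorem, it is natural to ask whether the volume of $M$ bounds the number of its Anosov flows. It does not.

### New results

Below, $c$ denotes a positive absolute constant.

**Theorem 1.** There are closed orientable hyperbolic 3-manifolds $M_p$, $p\ge3$, all Dehn fillings of one cusped hyperbolic manifold, such that
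$$\operatorname{vol}(M_p)<37,\qquad \mathcal N(M_p)\ge cp^3,\qquad \mathcal R(M_p)\ge cp^3 .$$

**Theorem 2.** For every sufficiently large $T$ there is a closed orientable hyperbolic 3-manifold $M$, triangulated by at most $T$ tetrahedra, with $\mathcal N(M)\ge T^{cT}$ and $\mathcal R(M)\ge T^{cT}$.

**Theorem 3.** There is a closed orientable hyperbolic 3-manifold which has, for every $n$, an $n$-fold cyclic cover $M^{(n)}$ with $\mathcal N(M^{(n)})\ge c2^n/n$ and $\mathcal R(M^{(n)})\ge c2^n/n$.

All the flows are transitive, so each theorem implies the main theorem of [BY]. Theorem 1 also rules out bounds in terms of Heegaard genus or the rank of $\pi_1$. By Fenley [Fe3], the non-ℝ-covered flows are quasigeodesic. To our knowledge, the volume bound, both growth rates, and the coexistence of arbitrarily many flows of both kinds on one hyperbolic manifold are new.

### Method and credits

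From [BM] we take the idea of doing surgery on a link that is periodic for many fibrewise covers of a geodesic flow. We use an orbifold base. Raising the order of its cone point raises the covering degree without changing the link complement, and this bounds the volume. The angles between the link components over their crossings give many integer parameters. Two of them decide whether the flow is ℝ-covered, and the others distinguish the flows.

Proposition 7 is close to arguments of Asaoka, Bonatti and Marty [ABM]. Proposition 8 is inspired by the staircases of Bonatti and Iakovoglou [BI]. The metric in §6 is a version of the one studied in [BMPZ].

## 2. Background

All manifolds and weak foliations below are orientable.

### Orbit spaces

We use the following results of Barbot and Fenley [Ba, Fe1, Fe2].

The orbits of an Anosov flow in the universal cover form a plane $\mathcal O$, over which the universal cover is a trivial ℝ-bundle. The weak stable and unstable foliations give two transverse foliations of $\mathcal O$ by properly embedded lines, which we call *horizontal* and *vertical*. They have $\pi_1$-invariant orientations, so we may use compass directions.

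A horizontal leaf and a vertical leaf meet at most once. A leaf contains at most one *periodic point*, meaning a lift of a periodic orbit. The lifts of finitely many periodic orbits form a closed discrete set.

A *positive lozenge* is an embedded copy of $[0,1]^2\setminus\{(0,1),(1,0)\}$, respecting the oriented foliations, whose four sides are entire half-leaves. It has a southwest and a northeast corner. A *negative lozenge* is defined in the same way, with northwest and southeast corners. In either case, the leaves through one corner are disjoint from the leaves through the other.

**(F1)** If the flow is ℝ-covered, then $\mathcal O$ is either a product, with no lozenges, or a diagonal strip. In a strip all lozenges have the same sign. If the sign is positive, every point is the southwest corner of a lozenge.

**(F2)** If the flow is not ℝ-covered, there are two lozenges with periodic corners that share a side. In particular, one of them is negative.

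### Surgery

Let $\Gamma$ be a finite union of periodic orbits of a transitive Anosov flow $\phi$ on $W$. For each component, let $\mu$ be the meridian, oriented counterclockwise in the orbit space. Let $\lambda$ be the longitude given by the weak stable leaf, oriented by the flow.

**(F3)** (Goodman [Go], Fried [Fr], Shannon [Sh].) Choose an integer $n$ for each component and fill along $\mu+n\lambda$. The resulting manifold $M$ carries a transitive Anosov flow $\psi$ for which the cores $\Gamma'$ are periodic. The identification $W\setminus\Gamma=M\setminus\Gamma'$ can be chosen to preserve oriented orbits and weak foliations.

We use $n=-2$. Let $\mathcal O,\mathcal O'$ be the orbit spaces of $\phi,\psi$, and let $P\subset\mathcal O$ and $P'\subset\mathcal O'$ be the lifts of $\Gamma$ and $\Gamma'$.

The orbit space of the universal cover of $W\setminus\Gamma$ is the universal cover of both $\mathcal O\setminus P$ and $\mathcal O'\setminus P'$. Add one point for each lift of a deleted tubular neighbourhood of a component of $\Gamma$. This gives maps
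$$\mathcal O\xleftarrow{\ \pi\ }\widehat{\mathcal O}\xrightarrow{\ \pi'\ }\mathcal O'$$
which preserve the oriented foliations. They are infinitely branched at the added points and are coverings elsewhere.

Number the half-leaves at an added point counterclockwise as $e_j$, $j\in\mathbb Z$, with $e_0$ pointing east. The stabiliser of this point in $\pi_1(W\setminus\Gamma)$ is $\langle\mu,\lambda\rangle$, and
$$\mu e_j=e_{j+4},\qquad \lambda e_j=e_j,\qquad \pi\circ\mu=\pi,\qquad \pi'\circ\mu\lambda^{-2}=\pi'. \tag{1}$$

**Lemma 4.** A lozenge in $\mathcal O$ with periodic corners, whose interior misses $P$, lifts to $\widehat{\mathcal O}$. The map $\pi'$ sends each lift to a lozenge of the same sign. The same holds with $\mathcal O$ and $\mathcal O'$ exchanged.

*Proof.* A leaf has at most one periodic point, so the lozenge meets $P$ at most in its corners. Removing the corners leaves a simply connected set, so the lozenge lifts. The resulting map to $\mathcal O'$ respects the oriented foliations, is locally injective away from the corners, and sends the sides onto half-leaves. It is injective because leaves are lines and transverse leaves meet at most once. ∎

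## 3. The manifolds

Fix $p\ge3$ and $m\ge5$ with $m\equiv1\pmod 4$.

### Two curves

Take oriented circles $a,b$ that cross at points $0,\dots,m-1$. They visit the crossings in the cyclic orders
$$a:\ 0,1,2,\dots,m-1,\qquad b:\ 0,2,1,4,3,\dots,m-1,m-2 .$$
Thicken $a\cup b$ to an oriented surface $S$ in which crossing $0$ is negative and all other crossings are positive. Here *positive* means that $b$ crosses $a$ from right to left.

**The surface $S$ has one boundary component.** To see this, write $m=2h+1$, with $h$ even. Let $L_x,R_x$ be the left and right sides of the edge of $a$ from $x$ to $x+1$. The sides of the edges of $b$ join them as follows.

| Edge of $b$ | Left side joins | Right side joins |
|---|---|---|
| $0\to2$ | $R_0,\ R_1$ | $R_{2h},\ R_2$ |
| $2j\to2j-1$, $1\le j\le h$ | $L_{2j-1},\ R_{2j-2}$ | $L_{2j},\ R_{2j-1}$ |
| $2j-1\to2j+2$, $1\le j<h$ | $L_{2j-2},\ R_{2j+1}$ | $L_{2j-1},\ R_{2j+2}$ |
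| $2h-1\to0$ | $L_{2h-2},\ L_0$ | $L_{2h-1},\ L_{2h}$ |

Each symbol with odd index lies between two symbols with even index. Omitting the odd ones, we obtain the single cycle
$$R_0,R_4,\dots,R_{2h},\quad R_2,R_6,\dots,R_{2h-2},\quad L_{2h},L_{2h-4},\dots,L_0,\quad L_{2h-2},L_{2h-6},\dots,L_2 .$$

Cap $S$ with a disc to get a closed surface $\Sigma$ of Euler characteristic $1-m$. The complement of $a\cup b$ is one $4m$-gon. Give it the geometry of a regular right-angled hyperbolic $4mp$-gon modulo a rotation of order $p$.

Now $\Sigma$ is a hyperbolic orbifold with one cone point, of order $p$. The curves $a,b$ are simple closed geodesics that meet at right angles. All edges have the same length $w$, where
$$\cosh w=1+2\cos\frac{2\pi}{4mp}>2,\qquad\text{so}\qquad e^w>3. \tag{2}$$
We regard $S$ as the complement of a small disc about the cone point, and orient $\partial S$ counterclockwise about that point.

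### The fillings

Let $S^1=\mathbb R/\mathbb Z$, with coordinate $t$. Let $W$ be the Dehn filling of $S\times S^1$ along $p[\partial S]+[S^1]$, and put
$$\Gamma=\Gamma_a\cup\Gamma_b,\qquad \Gamma_a=a\times\{0\},\qquad \Gamma_b=b\times\{\tfrac12\}.$$
On each component, let $\lambda$ be the push-off in the $t$-direction and let $\mu$ be a meridian. The orientation of $\mu$ is fixed in §4 and does not matter in this section. Define $M(m,p)$ by surgery on both components along $\mu-2\lambda$.

**Proposition 5.** The manifold $M(m,p)$ is hyperbolic, with volume less than $7.33\,m$. It is a filling of a cusped hyperbolic manifold that depends only on $m$. Moreover, $M(m,3)$ has a triangulation with $O(m)$ tetrahedra.

*Proof.* Put $Z=(\operatorname{int}S\times S^1)\setminus\Gamma$. Join the cone point to the midpoints of all edges. This cuts $\Sigma$ into $4m$ quadrilaterals. Multiplying by $[0,\frac12]$ and $[\frac12,1]$ cuts $\Sigma\times S^1$ into $8m$ cubes.

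To obtain $Z$, we delete from each cube three disjoint edges, one in each direction. They lie in $\Gamma_a$, in $\Gamma_b$, and over the cone point. Each cube becomes a triangular bipyramid whose three equatorial vertices are ideal.

This bipyramid has a right-angled realisation in the upper half-space. With $\beta=1/\sqrt2$, take the region above $[0,\beta]^2$ and outside the hemispheres of radius $\beta$ centred at $(\beta,0)$ and $(0,\beta)$. It is a quarter of a regular ideal octahedron and has volume $0.91596\ldots$

Adjacent cubes are mirror images, and four cubes surround each remaining edge. So $Z$ covers the reflection orbifold of the bipyramid with degree $8m$. Hence $Z$ is complete hyperbolic, of volume less than $7.33\,m$.

Take the horoball of height $1$ at $\infty$ and the horoballs of diameter $1$ at $(0,0)$ and $(\beta,\beta)$. They have disjoint interiors, and each cuts out a square of side $\beta$. The cusp tori of $Z$ are rectangular arrays of these squares. The curve $\lambda$ runs along $2m$ squares and is orthogonal to $\mu$. The curve $\partial S$ runs along $4m$ squares and is orthogonal to $S^1$.

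All three filling slopes therefore have length at least $4m\beta>2\pi$. By the Gromov–Thurston $2\pi$-theorem [BH] and geometrisation, $M(m,p)$ is hyperbolic. Its volume is less than that of $Z$ [Th, §6.5].

For $p=3$, the flat geodesics representing the filling slopes have total length $O(m)$. They therefore cut the cusp squares into $O(m)$ pieces. Add a meridian disc and a ball for each filling. The barycentric subdivision of the resulting cell complex has $O(m)$ tetrahedra. ∎

## 4. The flows

Set $k=pm-1$. We measure angles in full turns and write $\operatorname{Rot}_\theta$ for counterclockwise rotation by $\theta$.

An *angle vector* $\delta$ assigns to each crossing $x$ a number $\delta_x\in(0,k)$ congruent modulo $1$ to the angle from $a$ to $b$. Thus $\delta_0\equiv-\frac14$, and $\delta_x\equiv\frac14$ for $x\ne0$.

Extend $\delta$ to a smooth function $\delta:S\to(0,k)$. Let $\dot a,\dot b$ be the unit tangents of $a,b$. Define a unit vector field by
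$$v=\dot a\ \text{ on }a,\qquad v=\operatorname{Rot}_{-\delta}\dot b\ \text{ on }b. \tag{3}$$
The formulas agree at the crossings. Since $S$ deformation retracts to $a\cup b$, the field extends smoothly to $S$.

Because $0<\delta<k$, there is a smooth function $\theta:S\times\mathbb R\to\mathbb R$ with
$$\partial_t\theta>0,\qquad\theta(z,0)=0,\qquad\theta(z,\tfrac12)=\delta(z),\qquad\theta(z,t+1)=\theta(z,t)+k .$$
Then
$$F_\delta:S\times S^1\to T^1S,\qquad F_\delta(z,t)=\operatorname{Rot}_{\theta(z,t)}v(z),$$
is a $k$-fold covering. It sends $\Gamma_a$ to $\dot a$ and $\Gamma_b$ to $\dot b$.

**Lemma 6.** The map $F_\delta$ extends to a covering $W\to T^1\Sigma$.

*Proof.* On the torus $T^1S|_{\partial S}$, let $f$ be the class of the fibre, $\tau$ the class of the radial vector field, and $\sigma$ the class of $v$. On the underlying surface of $\Sigma$, the Poincaré–Hopf theorem gives $v$ index $1-m$ at the cone point. The radial field has index $1$. So $\sigma=\tau-mf$.

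The meridian of the solid torus $T^1\Sigma\setminus T^1S$ comes from a constant vector field on a uniformising disc. Its class is therefore
$$p\tau-f=p\sigma+kf .$$
This is the image under $F_\delta$ of $p[\partial S]+[S^1]$. A covering of boundary tori that takes meridian to meridian with degree one extends to a covering of solid tori. ∎

Let $\phi_\delta$ be the lift to $W$ of the geodesic flow of $\Sigma$. It is a volume-preserving Anosov flow, hence transitive, and its weak foliations are orientable. Both components of $\Gamma$ are periodic orbits.

The circle fibres are transverse to the weak stable foliation, so the longitude $\lambda$ of §3 is the longitude of §2. Orient $\mu$ as in §2, using the coordinates on $\mathcal O$ given below. This orientation does not depend on $\delta$, because every $F_\delta$ preserves orientation and the direction of the flow along $\Gamma$ is fixed.

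By (F3), **every angle vector $\delta$ gives a transitive Anosov flow $\psi_\delta$ on the same manifold $M(m,p)$.**

### The orbit space before surgery

The orbit space $\mathcal O$ of $\phi_\delta$ is the universal cover of the space of oriented geodesics of $\mathbb H^2$. Lift the backward and forward endpoints from $\partial\mathbb H^2=\mathbb R/\mathbb Z$ to $\mathbb R$. This identifies
$$\mathcal O=\{(s,u):s<u<s+1\},$$
with $s$ increasing to the east and $u$ to the north.

All lozenges of $\mathcal O$ are positive. The lozenge $D(q)$ with southwest corner $q=(s,u)$ has interior $(s,u)\times(u,s+1)$. Its points are the geodesics that cross $q$ from right to left. Equivalently, they are the orbits through vectors obtained by rotating the tangent vectors of $q$ by angles in $(0,\frac12)$. Rotation by $\frac12$ gives the northeast corner.

For $q\in P$, it follows that $\operatorname{int}D(q)$ is the projection of a lift of one of the annuli
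$$\{z\in a,\ 0<\theta<\tfrac12\},\qquad\{z\in b,\ 0<\theta-\delta<\tfrac12\}. \tag{4}$$
Since $a$ and $b$ are simple, $\Gamma$ meets the first annulus exactly over the crossings with $\delta_x<\frac12$. It meets the second exactly over the crossings with $k-\delta_x<\frac12$.

### Two families of angle vectors

Put
$$r=\left\lfloor\frac{k-6}{4}\right\rfloor,\qquad K=2r+2,\qquad\text{so that }k\ge2K+2 .$$
For $d=(d_2,\dots,d_{m-1})\in\{1,\dots,r\}^{m-2}$, define two angle vectors.

| | $\delta_0$ | $\delta_1$ | $\delta_x$ for $x\ge2$ |
|---|---|---|---|
| Type R | $k-\frac54$ | $\frac54$ | $\delta_1+2d_x$ |
| Type N | $k-\frac14$ | $\frac14$ | $\delta_1+2d_x$ |

In both types, $\delta_x<K$ at the positive crossings and $\delta_0>2K$. Therefore the annulus
$$A=\{z\in a,\ K\le\theta\le2K\}$$
misses $\Gamma$. The periodic orbits $\theta\in\frac12\mathbb Z$ cut it into $2K$ annuli.

Each lift of $A$ projects to a *string* of lozenges in $\mathcal O$. By this we mean a sequence of positive lozenges in which the northeast corner of each is the southwest corner of the next. By Lemma 4, the same holds in the orbit space $\mathcal O'$ of $\psi_\delta$. In particular, $\mathcal O'$ contains a positive lozenge.

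## 5. Which flows are ℝ-covered

**Proposition 7.** If $\delta$ has type R, then $\psi_\delta$ is ℝ-covered.

*Proof.* Both annuli (4) miss $\Gamma$. By Lemma 4, every point of $P'$ is the southwest corner of a positive lozenge.

Suppose $\psi_\delta$ is not ℝ-covered. By (F2), $\mathcal O'$ contains a negative lozenge $D$ with periodic corners. Its interior contains some $q\in P'$, since otherwise Lemma 4 would give a negative lozenge in $\mathcal O$.

The top side of $D$ crosses the northern half-leaf of $q$, and the right side of $D$ crosses the eastern half-leaf of $q$. These two half-leaves are sides of a positive lozenge. So the leaves containing the top and right sides of $D$ meet. But they pass through different corners of $D$, a contradiction. ∎

**Proposition 8.** If $\delta$ has type N, then $\psi_\delta$ is not ℝ-covered.

*Proof.* We show that if it were, a compact rectangle would contain infinitely many points of $P'$.

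*Step 1: coordinates.* Given $q\in P$, place its geodesic in the upper half-plane so that it runs from $0$ to $\infty$. Give the geodesic from $\xi$ to $\eta$ the coordinates
$$(X,Y)=(\xi,-1/\eta).$$
Then $q=(0,0)$ and $\operatorname{int}D(q)=\{X,Y>0\}$. These *coordinates at $q$* are unique up to the rescalings $(X,Y)\mapsto(\kappa X,Y/\kappa)$, $\kappa>0$. By (2), the longitude acts by
$$\lambda(X,Y)=(\Lambda X,\Lambda^{-1}Y),\qquad\Lambda=e^{mw}>3^5. \tag{5}$$

Since $\delta_1=k-\delta_0=\frac14$, both annuli (4) meet $\Gamma$. So $\operatorname{int}D(q)$ contains points of $P$. Their geodesics cross that of $q$ orthogonally, at points at least $w$ apart. They therefore lie on $XY=1$, and their $X$-coordinates differ by factors greater than $3$.

For such a point $q^+=(\kappa,1/\kappa)$, define the L-shaped region
$$E(q,q^+)=\big([0,2\kappa]\times[0,1/\kappa]\big)\cup\big([0,\kappa]\times[0,2/\kappa]\big).$$
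It meets $P$ only at $q$ and at its re-entrant corner $q^+$.

Rescale so that $\kappa=1$. The Möbius map $\zeta\mapsto(\zeta-1)/(\zeta+1)$ gives coordinates at $q^+$:
$$X^+=\frac{X-1}{X+1},\qquad Y^+=\frac{Y-1}{Y+1}.$$
In these coordinates, the two sides of $E(q,q^+)$ that issue from $q^+$ are
$$[0,\tfrac13]\times\{0\}\qquad\text{and}\qquad\{0\}\times[0,\tfrac13]. \tag{6}$$

*Step 2: a staircase.* We construct points $q_j\in P$ and lifts $\widehat E_j\subset\widehat{\mathcal O}$ of $E(q_j,q_{j+1})$. Choose $q_0\in P$, a point $q_1\in P\cap\operatorname{int}D(q_0)$, and the lift $\widehat E_0$ arbitrarily.

Suppose $\widehat E_j$ has been chosen. Number the half-leaves at its re-entrant corner so that it occupies the three quadrants between $e_1$ and $e_4$. Its sides (6) then lie in $e_4$ and $e_1$ respectively.

Use the coordinates at $q_{j+1}$ in which (6) holds. The set $P\cap\operatorname{int}D(q_{j+1})$ is nonempty and $\lambda$-invariant. So it contains a point
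$$q_{j+2}=(\kappa,1/\kappa)\qquad\text{with}\qquad 6<\kappa\le6\Lambda .$$
Let $\widehat E_{j+1}$ be the lift of $E(q_{j+1},q_{j+2})$ in the quadrant between $e_0$ and $e_1$.

Its left side lies in $e_1$ and has length $2/\kappa<\frac13$. Its bottom side lies in $e_0$ and has length $2\kappa$. By (1) and (5), this bottom side has the same image under $\pi'$ as the initial segment of $e_4$ of length
$$2\kappa\Lambda^{-2}\le12/\Lambda<\tfrac13 .$$
Thus, after projection by $\pi'$, the bottom and left sides of $\widehat E_{j+1}$ lie in the two re-entrant sides of $\widehat E_j$.

*Step 3: the contradiction.* Let $q_j'\in P'$, $I_j$ and $J_j$ be the images under $\pi'$ of the southwest corner, the bottom side and the left side of $\widehat E_j$. The two arms of $\widehat E_j$ are rectangles, so Step 2 gives:

- every vertical leaf that meets $I_{j+1}$ meets $I_j\setminus\{q_j'\}$;
- every horizontal leaf that meets $J_{j+1}$ meets $J_j\setminus\{q_j'\}$.

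By induction, for $i<j$ the vertical leaf of $q_j'$ meets $I_i\setminus\{q_i'\}$, and its horizontal leaf meets $J_i$. Since transverse leaves meet at most once, the points $q_j'$ are distinct.

Suppose $\psi_\delta$ is ℝ-covered. As $\mathcal O'$ contains a positive lozenge, (F1) shows that $q_0'$ is the southwest corner of one. So $I_0$ and $J_0$ span a compact rectangle, which contains every $q_j'$. This is impossible because $P'$ is closed and discrete. ∎

## 6. Distinguishing the flows

Let $\psi$ be an Anosov flow on $M$. For points $o,o'$ of its orbit space, let $\rho(o,o')$ be the least number of leaf segments in a path from $o$ to $o'$. This is a $\pi_1(M)$-invariant metric. Put
$$\ell_\psi(g)=\lim_{j\to\infty}\frac{\rho(o,g^jo)}{j},\qquad g\in\pi_1(M).$$
The limit exists by subadditivity and does not depend on $o$. It is unchanged by conjugating or inverting $g$.

An orbit equivalence preserves the unordered pair of weak foliations. Hence orbit equivalent flows on $M$ have functions $\ell$ that differ by an element of $\operatorname{Out}(\pi_1M)$.

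**Lemma 9.** Let $D_0,\dots,D_n$ be a string of lozenges, with $n\ge2$. If $o\in\operatorname{int}D_0$ and $go\in\operatorname{int}D_n$, then
$$n-1\le\ell_\psi(g)\le n+2 .$$

*Proof.* Let $c_i$ and $c_{i+1}$ be the southwest and northeast corners of $D_i$.

*Upper bound.* A leaf that meets $\operatorname{int}D_i$, with $i\geq1$, crosses a leaf through $c_i$. It therefore crosses all nearby leaves of that foliation, including one that meets $\operatorname{int}D_{i-1}$. Starting from a leaf through $go$, we reach $\operatorname{int}D_0$ using $n+1$ leaves, and we reach $o$ using one more. So $\ell_\psi(g)\le\rho(o,go)\le n+2$.

*Lower bound.* Let $Q(y)$ be the set of points strictly west of the vertical leaf of $y$ and strictly south of its horizontal leaf. If $y\in\operatorname{int}D_i$, then
$$Q(c_i)\subset Q(y)\subset Q(c_{i+1}).$$
The two leaves through $c_{i+1}$ miss those through $c_i$, so they lie in the open northeast quadrant of $c_i$. No leaf meets two opposite open quadrants. Hence every leaf that meets $Q(c_i)$ is contained in $Q(c_{i+1})$.

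It follows that a path of at most $n-1$ leaf segments starting in $Q(o)\subset Q(c_1)$ ends in $Q(c_n)\subset Q(go)$. Since $g$ preserves the orientations of the foliations, a path of at most $j(n-1)$ segments starting in $Q(o)$ ends in $Q(g^jo)$. This set does not contain $g^jo$. So $\rho(y,g^jo)>j(n-1)$ for any fixed $y\in Q(o)$. ∎

For each crossing $x\ge2$, define a loop $g_x$ in $S\times\{\frac34\}$. It goes from crossing $1$ to $x$ along $b$ and returns along $a$, using the arcs that avoid crossing $0$. This loop misses $\Gamma$. It defines a conjugacy class in $\pi_1M(m,p)$ that does not depend on $\delta$.

**Proposition 10.** For $\delta$ of either type,
$$4d_x-1\le\ell_{\psi_\delta}(g_x)\le4d_x+2 .$$
In particular, $\ell_{\psi_\delta}$ determines $d$.

*Proof.* The curve $B=\{z\in b,\ \theta-\delta=K\}$ is a periodic orbit disjoint from $\Gamma$. Over each positive crossing $y$ it crosses $A$, at $\theta=K+\delta_y\in(K,2K)$.

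Form a loop over the same two arcs as $g_x$, by following $B$ from crossing $1$ to crossing $x$ and returning inside $A$. Its height satisfies $t\in(\frac12,\frac32)$ over the arc of $b$ and $t\in(0,1)$ over the arc of $a$. Every crossing on these arcs is positive, so $t\in(\frac12,1)$ over each of them. The straight-line homotopy to $t=\frac34$ therefore avoids $\Gamma$, and the loop represents $g_x$.

Lift this loop to the universal cover of $M(m,p)$. It follows a lift $o$ of $B$, and then runs inside a lift of $A$ to the orbit $g_xo$. Number the lozenges of the corresponding string from $0$. Then $o$ is interior to lozenge number $\lfloor2\delta_x\rfloor$, and $g_xo$ is interior to lozenge number $\lfloor2\delta_1\rfloor$. These numbers differ by $4d_x$, so Lemma 9 applied to $g_x^{-1}$ gives the inequalities.

Finally, the intervals $[4j-1,4j+2]$, $j\in\mathbb Z$, are pairwise disjoint. ∎

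## 7. Proofs of the theorems

For a closed hyperbolic 3-manifold $M$, Mostow rigidity gives $\operatorname{Out}(\pi_1M)=\operatorname{Isom}(M)$. By the Kazhdan–Margulis theorem, the volumes of hyperbolic 3-orbifolds have a lower bound $v_0>0$. Hence
$$|\operatorname{Out}(\pi_1M)|\le\operatorname{vol}(M)/v_0. \tag{7}$$

By Proposition 10, each type gives $r^{m-2}$ different functions $\ell$. By (7), each orbit equivalence class accounts for at most $\operatorname{vol}(M)/v_0$ of them. Propositions 5, 7 and 8 now give, for $M=M(m,p)$,
$$\min\{\mathcal N(M),\mathcal R(M)\}\ \ge\ \frac{v_0}{7.33\,m}\left\lfloor\frac{pm-7}{4}\right\rfloor^{m-2}. \tag{8}$$

**Proof of Theorem 1.** Take $M_p=M(5,p)$. By Proposition 5 these are fillings of one cusped manifold, with volume less than $36.65$. The right side of (8) is at least $cp^3$. ∎

**Proof of Theorem 2.** By Proposition 5, $M(m,3)$ has a triangulation with at most $Cm$ tetrahedra, for an absolute constant $C$. Take the largest $m\equiv1\pmod4$ with $Cm\le T$. For large $T$, the right side of (8) is at least $T^{cT}$. ∎

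**Proof of Theorem 3.** Take $m=9$. We choose $p$ below.

*The covers.* Take copies $a_j,b_j$ of $a,b$, for $j\in\mathbb Z$. Glue $a_j$ to $b_j$ at every crossing except $2$, and glue $a_j$ to $b_{j+1}$ at crossing $2$. This defines a connected infinite cyclic cover $S_\infty$ of $S$, with finite cyclic quotients $S_n$. Write $x^j$ for the lift of crossing $x$ that lies on $a_j$.

The curves $a$ and $b$ lift with degree one. So does $\partial S$, because it is null-homologous. Hence all the filling slopes lift, and $S_n\times S^1$ determines an $n$-fold cyclic cover $M^{(n)}$ of $M(9,p)$.

*Angle vectors on a cover.* An angle vector $\delta$ on $S_n$ defines a covering $F_\delta$ as in §4. If $\delta^*$ is pulled back from $S$, then $F_{\delta^*}$ extends over the filling solid tori, by Lemma 6.

Put $\varepsilon=\delta-\delta^*$. By (3), the vector fields for $\delta$ and $\delta^*$ agree over $a$ and differ by the rotation $-\varepsilon$ over $b$. Up to sign, their relative winding number along a boundary curve $\gamma$ is therefore
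$$\omega_\gamma(\varepsilon)=\sum(\varepsilon_y-\varepsilon_x).$$
The sum is over the lifted edges of $b$ that $\gamma$ follows, each traversed from $x$ to $y$.

If every $\omega_\gamma(\varepsilon)$ vanishes, then $F_\delta$ and $F_{\delta^*}$ are homotopic on each boundary torus. So $F_\delta$ also extends, and surgery gives a flow $\psi_\delta$ on $M^{(n)}$.

*A local solution.* The curve $\partial S$ passes four corners at crossing $2$, which cut it into four arcs. Each lift of one of these arcs runs along a single $a_j\cup b_j$. Hence at most four boundary curves of $S_\infty$ pass a corner at one of the six crossings $3^0,\dots,8^0$.

For a vector supported on these six crossings, the conditions $\omega_\gamma=0$ thus amount to at most four homogeneous linear equations with integer coefficients. Let $(\varepsilon_3,\dots,\varepsilon_8)$ be a nonzero integer solution, and put $\varepsilon_2=0$. Choose an integer $H>\max|\varepsilon_x|$, and fix $p$ so large that $r\ge2H$. None of these choices depends on $n$.

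*Counting.* Fix a type, R or N. For $\eta\in\{0,1\}^{\mathbb Z/n}$, assign to $0^j$ and $1^j$ the values $\delta_0$ and $\delta_1$ of that type. For $x\ge2$, put
$$\delta_{x^j}=\delta_1+2d_{x^j},\qquad d_{x^j}=H+\eta_j\varepsilon_x\in\{1,\dots,r\}.$$
The vector for $\eta=0$ is pulled back from $S$. The others differ from it by sums of translates of $2\varepsilon$. So every $\eta$ gives a flow on $M^{(n)}$.

Each $a_j$ and each $b_j$ is simple, has length $9w$, and contains exactly one lift of each crossing. The statements about the annuli (4) and $A$ therefore hold over every component, and the proofs of Propositions 7 and 8 apply unchanged.

Choose $x$ with $\varepsilon_x\ne0$. The proof of Proposition 10, applied to the lift of $g_x$ in $a_j\cup b_j$, shows that $\ell_{\psi_\delta}$ determines $d_{x^j}$, and hence $\eta_j$. So each type gives $2^n$ different functions $\ell$. Since $\operatorname{vol}M^{(n)}=n\operatorname{vol}M(9,p)$, inequality (7) finishes the proof. ∎

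**Remark.** Lemma 6 and (F3) also apply to two curves that meet once on a torus. With opposite surgery coefficients $+1$ and $-1$, they give Anosov flows on the $\pm1/p$ surgeries on the figure-eight knot. This conflicts with the assertion in [Yu] that non-integral surgeries on that knot carry no Anosov flow. As a check, equal coefficients give the Brieskorn spheres $\Sigma(2,3,6p\pm1)$, which are known to carry Anosov flows. We believe that the assertion in [Yu] needs correction, but we have not located an error in its proof. Nothing above uses [Yu] or this remark.
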